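\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\TP}{TrPic}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Kb}{\mathcal{K}^{\rm b}_p}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\title{On tilting complexes and derived Picard groups of Brauer graph algebras}
\author{Claude}
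\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a Brauer graph algebra over an algebraically closed field, with no restriction on the graph, the multiplicities or the characteristic. We classify the pretilting and the tilting complexes over $B$ by graded systems of arcs on the surface of the Brauer graph. We then determine the derived Picard group of $B$. Modulo the shift and a linear algebraic group of outer automorphisms, it is the group of mapping classes that preserve the multiplicities and a line field. Local algebras and one graph with two edges need a small correction, which we give. The main step lifts pretilting complexes along a tower of cyclic orbit categories until they are supported on a tree.
\end{abstract}

\section{Introduction}

Let $B$ be the algebra of a connected Brauer graph $G$. Its derived Picard group $\TP(B)$ is the group of standard autoequivalences of its derived category. This group was introduced in \cite{RZ} and \cite{Yek}, and Brauer tree algebras were among the first examples studied. Braid group actions were constructed for them in \cite{RZ}, and faithfulness in the multiplicity free case follows from \cite{KS}. Generators of $\TP(B)$ for Brauer stars were found in \cite{Zv}. The group was computed for all self-injective Nakayama algebras, and hence for all Brauer tree algebras, in \cite{VZ2}. For general Brauer graphs, the two-term tilting complexes were classified in \cite{AAC}, closure under derived equivalence was proved in \cite{AZ}, and the derived equivalence classes were described in \cite{OZ} by means of surfaces with line fields. These results do not determine the tilting complexes of arbitrary length or the group $\TP(B)$. We determine both.

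The graph $G$ lies on a closed oriented surface $\Sigma$. We prove that basic pretilting complexes over $B$ correspond bijectively to graded arc systems on $\Sigma$. Such a complex has at most as many summands as $G$ has edges, and it is tilting iff equality holds (Theorem \ref{tilting}). We define a group $\MM(G)$ of mapping classes that preserve the multiplicities and a line field, and a central extension $\wt\MM(G)$ of it by $\ZZ$. We prove that there is an exact sequence
$$
1\rightarrow\Pic_0(B)\rightarrow\TP(B)\rightarrow\wt\MM(G)\rightarrow 1
$$
if $B$ is not local (Theorem \ref{picard}). Here $\Pic_0(B)$ is generated by the identity component of $\Out(B)$ and the rescalings of arrows. For one graph with two edges a group of order two has to be moved from the quotient to the kernel. We apply these results to planar graphs, to the poset of tilting complexes and to tilting mutation.

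The method comes from the paper \cite{VZ} of Volkov and Zvonareva. They transfer a tilting complex along an orbit category of a cyclic group in two steps. First one finds an isomorphism between the complex and its twist by the generator. Then one removes the resulting equivariance error by extracting a root. In \cite{VZ} the first step is possible because the generator is the Nakayama automorphism. We use instead an automorphism lying in a torus, which fixes every rigid complex by \cite{HS}. The gain is that the construction can be repeated, because every covering of a graph with cycles has such tori again. After enough steps a given pretilting complex is supported on a tree, where it can be reached by mutations.

Several other ideas are taken from earlier work. The line field, and the fact that suitable arc systems give derived equivalent algebras, are due to Opper and Zvonareva \cite{OZ}. What is new here is that there are no other tilting complexes, and that the autoequivalences satisfy exactly the relations of the mapping classes. The analogous description for gentle algebras is due to Opper \cite{Op}. The comparison of $B$ with an infinite dimensional gentle algebra is due to Eisele \cite{Ei} and Gnedin \cite{Gn}. For bipartite graphs, their lifting theorems together with \cite{BD} offer another approach to Proposition \ref{strings} below. To the best of our knowledge, work of Gnedin, Opper and Zvonareva on these groups has been announced, but we have not seen a text.

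\section{Brauer graphs and their surfaces}

Throughout, $\kk$ is an algebraically closed field. We regard a basic algebra as a $\kk$-linear category whose objects are the vertices of its quiver. For a category $\AAA$ we put $P_e=\AAA(-,e)$, and $\Kb\AAA$ is the bounded homotopy category of finitely generated projective modules. We write $\Hom^i(X,Y)$ for $\Hom(X,Y[i])$.

An object or a subcategory of $\Kb\AAA$ is {\it pretilting} if $\Hom^i$ vanishes on it for all $i\ne0$. It is {\it tilting} if it also generates $\Kb\AAA$ as a thick subcategory. A fully faithful functor $\theta:\AAA'\rightarrow\Kb\AAA$ with tilting image is a {\it tilting functor}. It extends to a standard equivalence $F_\theta:\Kb\AAA'\rightarrow\Kb\AAA$ (see \cite[Section 9]{Ke} or \cite[Section 3]{VZ}).

If a group $\Pi$ acts on $\AAA$, freely on objects, then the pushdown functor $P_\bullet:\Kb\AAA\rightarrow\Kb(\AAA/\Pi)$ satisfies
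\begin{equation}\label{push}
\Hom(P_\bullet X,P_\bullet Y)=\bigoplus_{g\in\Pi}\Hom(X,gY),
\end{equation}
see \cite[Theorem 4.4]{As}. We denote the pullup functor by $P^\bullet$.

\begin{Def}{\rm
A {\it ribbon graph} $G$ is a set of half-edges with a permutation $\rho$ and a fixed point free involution $h\mapsto\bar h$. The vertex $v(h)$ is the $\rho$-orbit of $h$, and the edge $e(h)$ is $\{h,\bar h\}$. The category $\Lambda(G)$ has the edges as objects. It is generated by arrows $a_h:e(h)\rightarrow e(\rho h)$ with the relations $a_{\overline{\rho h}}\,a_h=0$.}
\end{Def}

The identities and the paths $a_{h,s}=a_{\rho^{s-1}h}\cdots a_{\rho h}a_h$ ($s\ge1$) form a basis of $\Lambda(G)$. We call $a_{h,s}$ a path at $v(h)$.

\begin{Def}{\rm
A {\it Brauer graph} is a finite ribbon graph with a positive integer $m(v)$ attached to each vertex. Put $c_h=a_{h,\val v(h)}$, where $\val$ is the valency, and $u_h=c_h^{m(v(h))}$. The {\it Brauer graph algebra} $B(G)$ is the quotient of $\Lambda(G)$ by the ideal generated by the elements $z_h=u_h-u_{\bar h}$.}
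\end{Def}

This is the usual Brauer graph algebra, and it is symmetric. We have $a_hz_h=z_{\rho h}a_h$, and composition with $z_h$ sends the basis of $P_{e(h)}$ to linearly independent elements. So there is an exact sequence of $\Lambda(G)$-modules
\begin{equation}\label{regular}
0\rightarrow P_{e(h)}\stackrel{z_h}\longrightarrow P_{e(h)}\rightarrow B(G)(-,e(h))\rightarrow0.
\end{equation}

From now on $G$ is a connected Brauer graph with vertex set $V$ and $|G|$ edges. We put $\Lambda=\Lambda(G)$ and $B=B(G)$. Embed $G$ in a closed oriented surface $\Sigma$ so that the faces are discs and $\rho$ is the anticlockwise order. Choose one point in each face, and let $F$ be the set of these points. The surface $\Sigma^\circ=\Sigma\setminus(V\cup F)$ has Euler characteristic $-|G|$. We give it a complete hyperbolic metric of finite area and take the edges of $G$ to be geodesics. The free group $\Pi=\pi_1(\Sigma^\circ)$ acts on the hyperbolic disc. Let $\wt V$ be the set of points of the boundary circle that lie over the cusps $V$.

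\begin{Def}{\rm
A {\it chord} is a geodesic joining two points of $\wt V$. An {\it arc} is a $\Pi$-orbit of chords, which we identify with its image in $\Sigma$. An {\it arc system} is a finite set $\Gamma$ of arcs such that no two chords of its preimage $\wt\Gamma$ cross. It is a {\it spine} if its set of endpoints is $V$ and each component of $\Sigma\setminus\Gamma$ is a disc containing exactly one point of $F$.}
\end{Def}

An arc system is a graph embedded in $\Sigma$, so it is a Brauer graph with the multiplicities $m$. Its preimage $\wt\Gamma$ is a ribbon graph all of whose $\rho$-orbits are infinite. The group $\Pi$ acts freely on chords, and $\Lambda(\Gamma)=\Lambda(\wt\Gamma)/\Pi$. If $\Gamma$ is a spine, then $\Sigma^\circ$ retracts onto the graph obtained from $\Gamma$ by replacing the vertices by circles. Hence in this case $\wt\Gamma$ is a tree with vertex set $\wt V$. In particular this holds for $\Gamma=G$.

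An oriented chord therefore determines a reduced path in the tree $\wt G$. This path is a {\it walk}, that is, a sequence of half-edges $h_1,\dots,h_r$ and nonzero integers $s_1,\dots,s_{r-1}$ with $h_{i+1}=\rho^{s_i}\bar h_i$. In the same way oriented arcs correspond bijectively to walks in $G$. For an oriented chord or arc $\gamma$ we put
$$
d(\gamma)=\sum_{i=1}^{r-1}\sgn s_i.
$$

\begin{Def}{\rm
A {\it grading} of a chord $\gamma$ from $x$ to $y$ is a pair of integers $\deg_x\gamma$, $\deg_y\gamma$ with $\deg_y\gamma-\deg_x\gamma=d(\gamma)$. A {\it graded arc system} is a pair $(\Gamma,n)$, where $\Gamma$ is an arc system and $n$ is an integer function on its vertices such that $n(w)-n(v)=d(\gamma)$ for every arc $\gamma\in\Gamma$ from $v$ to $w$.}
\end{Def}

The function $n$ gives a $\Pi$-invariant grading of the chords of $\wt\Gamma$.

The number $d(\gamma)$ is a winding number. Cut each face of $G$ into triangles with apex in $F$, and foliate each triangle by curves that join the two ends of its base. This gives a line field $\eta$ on $\Sigma^\circ$ which is tangent to the edges and radial near $V$. We measure the winding of a curve relative to $\eta$ in clockwise half-turns. Represent a walk by a curve that follows the edges and goes round the intermediate vertices on small circles. This curve has embedded lifts, so it has the same winding number as the geodesic. An anticlockwise passage round a vertex contributes $1$ and a clockwise passage contributes $-1$. So the winding number of $\gamma$ is $d(\gamma)$.

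\begin{Lemma}\label{count}
Let $(\Gamma,n)$ be a graded arc system. Then $|\Gamma|\le|G|$, and equality holds iff $\Gamma$ is a spine.
\end{Lemma}
\begin{proof}
Consider a disc in $\Sigma\setminus\Gamma$ bounded by arcs of $\Gamma$, with $k$ corners. Push its boundary slightly inside and orient it anticlockwise. The contributions of the sides to the winding number sum to zero because of $n$, and each corner contributes $-1$. So the winding number is $-k$.

If the disc contains no point of $V\cup F$, then $k=2$. This is impossible for geodesics. If it contains exactly one such point, and this point is in $F$, then comparison with the face of $G$ around it shows that $k$ is the perimeter of that face.

Suppose that $|\Gamma|\ge|G|$. The Euler characteristics of the components of $\Sigma\setminus(\Gamma\cup V)$ sum to $|F|+|\Gamma|-|G|$. So at least that many components are discs, and each of these contains a point of $F$. Hence $|\Gamma|=|G|$, and there are $|F|$ discs with one point of $F$ in each. Together they have $2|G|$ corners, which are all the corners of $\Gamma$. Every component has a corner, so there are no other components and $\Gamma$ is a spine. Conversely, a spine has $|G|$ edges by Euler's formula.
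\end{proof}

\begin{Def}{\rm
Let $\MM(G)$ be the group of isotopy classes of orientation preserving diffeomorphisms of $(\Sigma,V,F)$ that preserve $m$ and the homotopy class of $\eta$. They may permute $V$ and $F$. Let $\wt\MM(G)$ be the set of pairs $(f,n)$ with $f\in\MM(G)$ and $n:V\rightarrow\ZZ$ such that
\begin{equation}\label{cocycle}
d(f\gamma)-d(\gamma)=n(fw)-n(fv)
\end{equation}
for every arc $\gamma$ from $v$ to $w$. The product is $(f,n)(f',n')=(ff',n+n'f^{-1})$.}
\end{Def}

Let $f$ be any orientation preserving mapping class of $(\Sigma,V,F)$ that preserves $m$. Let $U$ be a union of small punctured discs around $V$. We may assume that $f^*\eta=\eta$ on $U$. The left hand side of \eqref{cocycle} is then the value on $\gamma$ of the difference class of the two line fields in $H^1(\Sigma^\circ,U;\ZZ)$. Such a class is determined by its values on the edges of $G$. It vanishes in $H^1(\Sigma^\circ;\ZZ)$ iff it comes from $H^0(U;\ZZ)=\ZZ^V$.

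So it suffices to check \eqref{cocycle} on the edges of $G$, and a solution $n$ exists iff $f\in\MM(G)$. The solution is unique up to a constant. Thus $\wt\MM(G)$ is a central extension of $\MM(G)$ by $\ZZ$. It acts on graded arc systems by $(f,n)(\Gamma,n')=(f\Gamma,n+n'f^{-1})$.

\section{String complexes and chords}

In this section we construct the pretilting complex of a graded arc system and compute its endomorphism algebra.

\begin{Def}{\rm
Consider a walk in a ribbon graph, and integers $j_1,\dots,j_r$ with $j_{i+1}=j_i+\sgn s_i$. The corresponding {\it string complex} has the term $P_{e(h_i)}$ in degree $j_i$. Its differential has the component $a_{\bar h_i,s_i}$ from the $i$-th term to the next one if $s_i>0$, and the component $a_{h_{i+1},-s_i}$ in the opposite direction if $s_i<0$.}
\end{Def}

This definition makes sense over $\wt\Lambda=\Lambda(\wt G)$, over $\Lambda$ and over $B$. For a graded chord $\gamma$ starting at $x$, let $X_\gamma\in\Kb\wt\Lambda$ be its string complex with $j_1=\deg_x\gamma$. It does not depend on the orientation of $\gamma$, and $gX_\gamma=X_{g\gamma}$ for $g\in\Pi$. Let
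$$
R:\Kb\wt\Lambda\stackrel{P_\bullet}\longrightarrow\Kb\Lambda\longrightarrow\Kb B
$$
be the pushdown followed by reduction. The string complexes over $B$ are the complexes $RX_\gamma$. They are nonzero, since their differentials are radical.

The chords with a given endpoint $x$ are linearly ordered, with $e(h)<e(\rho h)$ for the edges of $\wt G$ at $x$. The edges of a finite subtree of $\wt G$ span a full subcategory of $\wt\Lambda$ which is a finite dimensional gentle algebra. Its surface is the disc whose marked points are the vertices of the subtree. The geometric model of \cite[Sections 2--4]{OPS}, applied to these discs, gives the following statement.

\begin{theorem}[\cite{OPS}]\label{model}
Every object of $\Kb\wt\Lambda$ is a finite direct sum of complexes $X_\gamma$, and $\Hom^*(X_\gamma,X_\gamma)=\kk$. Let $\gamma$ and $\delta$ be graded chords with different underlying chords.\\
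$1)$ If they do not cross and have no common endpoint, then $\Hom^*(X_\gamma,X_\delta)=0$.\\
$2)$ If they cross, then $\Hom^i(X_\gamma,X_\delta)\ne0$ and $\Hom^{1-i}(X_\delta,X_\gamma)\ne0$ for some $i$.\\
$3)$ If they have a common endpoint at which $\gamma<\delta$, then $\Hom^*(X_\delta,X_\gamma)=0$ and $\Hom^*(X_\gamma,X_\delta)$ is one-dimensional. The cone of a nonzero element is a string complex of the chord that joins the other two endpoints.
\end{theorem}

For $x\in\wt V$ define a functor $\Phi_x$ from $\wt\Lambda$ to vector spaces. It sends the edges at $x$ to $\kk$, the arrows at $x$ to $1$, and all other edges and arrows to $0$. Extend it to complexes. If $x$ is an endpoint of $\gamma$, then $\Phi_xX_\gamma$ is $\kk$ in degree $\deg_x\gamma$. Otherwise $\Phi_xX_\gamma$ is acyclic.

In case 3), with common endpoint $x$, the functor $\Phi_x$ kills the cone. So it sends a nonzero morphism to an isomorphism. In particular, this morphism has degree $\deg_x\delta-\deg_x\gamma$. If the degree is $0$, we call the morphism on which $\Phi_x$ equals $1$ the {\it angle morphism}. We record the following consequence.

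\begin{itemize}
\item[$(*)$] A morphism between the complexes of two different non-crossing chords is determined by the maps it induces on the cohomology of all $\Phi_x$.
\end{itemize}

Orient $\gamma$. Let $z_\gamma$ be the endomorphism of $P_\bullet X_\gamma$ that acts on the $i$-th term as $(-1)^{j_i}z_{h_i}$. It is a chain map, because $z_{\bar h}=-z_h$ and $a_hz_h=z_{\rho h}a_h$. By \eqref{regular} it is injective with cokernel $RX_\gamma$.

\begin{Lemma}\label{reduce}
For graded chords $\gamma,\delta$ put $L^i=\Hom^i(P_\bullet X_\gamma,P_\bullet X_\delta)$ and $\bar L^i=\Hom^i(RX_\gamma,RX_\delta)$.\\
$1)$ If $L^{i+1}=0$, then $\bar L^i=L^i/z_\delta L^i$.\\
$2)$ If $\bar L^i=0$, then $L^i=0$.
\end{Lemma}
\begin{proof}
There is an exact sequence $L^i\stackrel{z_\delta}\longrightarrow L^i\rightarrow\bar L^i\rightarrow L^{i+1}$, which gives 1). Grade $\Lambda$ by path length. String complexes can be made into complexes of graded modules, so $L^i$ has a grading that is bounded below. The map $z_\delta$ is a sum of homogeneous chain maps of positive degrees. It can be surjective on $L^i$ only if $L^i=0$.
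\end{proof}

For a graded arc system $(\Gamma,n)$ we put $T(\Gamma,n)=\bigoplus RX_\gamma$, where $\gamma$ runs over representatives of the $\Pi$-orbits in $\wt\Gamma$, graded by $n$.

\begin{prop}\label{endo}
$1)$ Let $\gamma_1,\dots,\gamma_r$ be graded chords from different $\Pi$-orbits of graded chords. Then $\bigoplus RX_{\gamma_i}$ is pretilting iff these orbits form a graded arc system.\\
$2)$ Let $(\Gamma,n)$ be a graded arc system. There is a fully faithful functor $\theta:\Lambda(\wt\Gamma)\rightarrow\Kb\wt\Lambda$ with $\theta(\gamma)=X_\gamma$ such that $R\theta$ induces a fully faithful functor $\bar\theta:B(\Gamma)\rightarrow\Kb B$. In particular, $\End T(\Gamma,n)\cong B(\Gamma)$.
\end{prop}
\begin{proof}
1) By Lemma \ref{reduce} and \eqref{push}, the sum is pretilting iff the complexes $gX_{\gamma_i}$ ($g\in\Pi$) have no morphisms of nonzero degree between them. By Theorem \ref{model} this means that no two of their chords cross and that the degrees agree at common endpoints.

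2) For each vertex $v$ of $\Gamma$ choose $\lambda_v\in\kk^*$ with $\lambda_v^{m(v)\val v}=(-1)^{n(v)}$, where the valency is taken in $\Gamma$. For a half-edge $h$ of $\wt\Gamma$ over $v$, let $\theta(a_h)$ be $\lambda_v$ times the angle morphism. The relations hold by $(*)$. A composition of angle morphisms at $x$ is again an angle morphism, as one sees by applying $\Phi_x$. So $\theta$ is fully faithful by Theorem \ref{model}. It commutes with $\Pi$, and by \eqref{push} it induces a fully faithful functor $\theta':\Lambda(\Gamma)\rightarrow\Kb\Lambda$.

Let $\gamma\in\wt\Gamma$ go from $x$ to $y$, lying over $v$ and $w$. Let $h$ be the initial half-edge of its image in $\Gamma$. We claim that $\theta'(z_h)=z_\gamma$.

For $p\in\wt V$ let $t_p\in\Pi$ be the element that makes $m$ full turns round $p$, where $m$ is the multiplicity of the vertex under $p$. These elements are nontrivial and pairwise different. Under \eqref{push}, the map $z_\gamma$ has one component $z^{(p)}:X_\gamma\rightarrow t_pX_\gamma$ for each vertex $p$ on the path of $\gamma$ in $\wt G$. This component involves only paths at $p$. So $\Phi_qz^{(p)}=0$ for $q\ne p$, and $(*)$ shows that $z^{(p)}=0$ unless $p$ is $x$ or $y$. Moreover,
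$$
\Phi_xz^{(x)}=(-1)^{n(v)},\qquad\Phi_yz^{(y)}=-(-1)^{n(w)}.
$$
By the choice of the $\lambda_v$ this gives $z_\gamma=\theta'(u_h)-\theta'(u_{\bar h})$, as claimed. The assertion now follows from part 1) of Lemma \ref{reduce} and from \eqref{regular} for $\Gamma$.
\end{proof}

\section{Pretilting complexes and orbit categories}

The aim of this section is the following theorem.

\begin{theorem}\label{tilting}
The map $(\Gamma,n)\mapsto T(\Gamma,n)$ is a bijection from the set of graded arc systems to the set of isomorphism classes of basic pretilting complexes over $B$. The complex $T(\Gamma,n)$ has $|\Gamma|\le|G|$ indecomposable summands, and the following conditions are equivalent:\\
$1)$ $T(\Gamma,n)$ is tilting;\\
$2)$ $|\Gamma|=|G|$;\\
$3)$ $\Gamma$ is a spine.
\end{theorem}

The main point is surjectivity, and we prove it first for trees. Suppose that $G$ is a tree, with arbitrary multiplicities. Then $B$ is tilting-discrete by \cite{AAC}. It follows that every basic tilting complex is obtained from $B$ by finitely many irreducible mutations \cite{Ai}, and that every pretilting complex is a summand of a tilting complex \cite{AM}. Recall that the left mutation of $T_1\oplus T'$ at the indecomposable summand $T_1$ replaces $T_1$ by the cone of its minimal left $\add T'$-approximation. Right mutation is dual.

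\begin{Lemma}\label{tree}
If $G$ is a tree, then every indecomposable pretilting complex over $B$ is isomorphic to a string complex.
\end{Lemma}
\begin{proof}
It suffices to show that the class of basic tilting complexes whose indecomposable summands are string complexes is closed under mutation. Let $\bigoplus RX_{\gamma_i}$ be such a complex. By Lemma \ref{reduce}, the space $\bigoplus_{i\ne1}\Hom(RX_{\gamma_1},RX_{\gamma_i})$ is spanned by the images of morphisms $X_{\gamma_1}\rightarrow gX_{\gamma_i}$. Among these images choose a minimal set of generators over $\End(\bigoplus_{i\ne1}RX_{\gamma_i})$. We obtain a morphism $\varphi$ in $\Kb\wt\Lambda$ such that $R\varphi$ is the minimal left approximation.

The new summand is the image under $R$ of the cone of $\varphi$. By Theorem \ref{model} it is a sum of string complexes, and it is indecomposable. Right mutations are treated dually.
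\end{proof}

Let $H(G)$ be the linear algebraic group of automorphisms of $B(G)$ that fix all objects. It acts on complexes through the entries of their differentials. We write $H(G)^0$ for its identity component. The next lemma is known \cite{HS}, and we recall the reason.

\begin{Lemma}\label{rigid}
If $T\in\Kb B$ is pretilting and $\sigma\in H(G)^0$, then $\sigma T\cong T$.
\end{Lemma}
\begin{proof}
Consider the variety of differentials on the graded projective module underlying $T$. The isomorphism class of a complex $T'$ with $\Hom^1(T',T')=0$ is open in this variety \cite{HS}. All the complexes $\sigma T$ have this property. So the partition of the connected variety $H(G)^0$ by the isomorphism class of $\sigma T$ is a partition into open sets.
\end{proof}

A finite covering of the topological graph $G$ is again a Brauer graph, with the lifted cyclic orders and multiplicities. If $G'\rightarrow G$ is a Galois covering with group $C$, then $B(G)=B(G')/C$. The next lemma is the correction of an equivariance error, as in \cite[Sections 6 and 8]{VZ}.

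\begin{Lemma}\label{lift}
Let $G'\rightarrow G$ be a connected Galois covering whose group $C$ has prime order $\ell\ne{\rm char}\,\kk$. Then every indecomposable pretilting complex $T$ over $B(G)$ is isomorphic to $P_\bullet T'$ for an indecomposable pretilting complex $T'$ over $B(G')$.
\end{Lemma}
\begin{proof}
The group $\pi_1(G)$ is free, so the homomorphism $\pi_1(G)\rightarrow C\cong\ZZ/\ell$ lifts to $\ZZ$. Represent the lift by a cocycle, and let $\omega(h)$ be its value on the half-edge $h$ directed towards its vertex. Setting $\deg a_h=\omega(h)-\omega(\rho h)$ defines a $\ZZ$-grading of $B(G)$, since all $c_h$ have degree $0$. The covering $B(G')$ corresponds to the reduction of this grading modulo $\ell$.

The grading gives a homomorphism $\kk^*\rightarrow H(G)^0$. Let $\sigma$ be the image of a primitive $\ell$-th root of unity $\zeta$. Then
$$
P_\bullet P^\bullet T\cong\bigoplus_{i\in\ZZ/\ell}\sigma^iT,\qquad
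\End(P^\bullet T)=\bigoplus_{i\in\ZZ/\ell}\Hom(T,\sigma^iT).
$$
The second decomposition is a grading of the algebra, and a suitable generator of $C$ acts on its $i$-th component by $\zeta^i$.

By Lemma \ref{rigid} this algebra has an invertible element $\varphi$ of degree $1$. Its equivariance error $\varphi^\ell$ is a unit of the local algebra $\End T$. The subalgebra $\kk[\varphi^\ell]$ is local, commutative and finite dimensional, and $\ell$ is invertible in $\kk$. So it contains an element $b$ with $b^\ell=\varphi^\ell$. Replacing $\varphi$ by $\varphi b^{-1}$, we may assume that $\varphi^\ell=1$.

The $\ell$ idempotents $\frac1\ell\sum_i\zeta^{ij}\varphi^i$ are orthogonal, have sum $1$, and are permuted cyclically by $C$. Hence $P^\bullet T\cong\bigoplus_{g\in C}gT'$ for some $T'$. Then $(P_\bullet T')^{\oplus\ell}\cong P_\bullet P^\bullet T\cong T^{\oplus\ell}$, and so $P_\bullet T'\cong T$. In particular $T'$ is indecomposable. It is pretilting by \eqref{push}.
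\end{proof}

\begin{prop}\label{strings}
For any $G$, every indecomposable pretilting complex over $B$ is isomorphic to a string complex.
\end{prop}
\begin{proof}
Let $T$ be such a complex. Let $N$ be the total number of indecomposable projective summands in the terms of its minimal representative. Fix a prime $\ell\ne{\rm char}\,\kk$. Free groups are residually finite $\ell$-groups, and $G$ has only finitely many closed paths of length at most $N$. So there is a connected Galois covering $G'\rightarrow G$, whose group is a finite $\ell$-group, such that $G'$ has no cycle of length at most $N$.

This covering is a tower of Galois coverings of degree $\ell$. Applying Lemma \ref{lift} at each stage gives $T\cong P_\bullet T'$, where $T'$ is an indecomposable pretilting complex over $B(G')$. Pushdown preserves minimal complexes. So the terms of the minimal representative of $T'$ involve at most $N$ edges of $G'$, and these edges form a forest $G''$.

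By \eqref{regular}, the full subcategory of $B(G')$ on these edges is $B(G'')$, with the induced cyclic orders and multiplicities. Thus $T'$ is an indecomposable pretilting complex over the algebra of one tree of $G''$. By Lemma \ref{tree} it is a string complex. A string complex for $G''$ is also one for $G'$, and its pushdown is one for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tilting}]
By Proposition \ref{endo}, the complex $T(\Gamma,n)$ is pretilting and its endomorphism algebra is the basic algebra $B(\Gamma)$. So it is basic and has $|\Gamma|$ summands. The map is surjective by Propositions \ref{strings} and \ref{endo}.

Suppose that $RX_\gamma\cong RX_\delta$ is pretilting and that $\gamma,\delta$ lie in different orbits of graded chords. Then $RX_\gamma\oplus RX_\delta$ is pretilting. By Proposition \ref{endo} it has the form $T(\Gamma,n)$ and is therefore basic, a contradiction. So the map is injective.

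The inequality and the equivalence of 2) and 3) are Lemma \ref{count}. A basic tilting complex has $|G|$ summands, so 1) implies 2). If $\Gamma$ is a spine, then any two points of $\wt V$ are joined by a path in $\wt\Gamma$. By part 3) of Theorem \ref{model}, the complexes $X_\gamma$ ($\gamma\in\wt\Gamma$) then generate $\Kb\wt\Lambda$. Applying $R$, we see that $T(\Gamma,n)$ generates $\Kb B$.
\end{proof}

\section{Isomorphisms of Brauer graph algebras}

Let $D(G)\subset H(G)$ be the group of {\it rescalings} $a_h\mapsto\lambda_ha_h$. A family $(\lambda_h)$ of nonzero scalars defines a rescaling iff $(\prod_{v(h)=v}\lambda_h)^{m(v)}$ does not depend on $v$. A rescaling fixes the isomorphism class of every string complex, since one can rescale the terms of the complex one after another.

An isomorphism $f$ of Brauer graphs induces an isomorphism $\sigma_f$ of their algebras. It is known that a non-local Brauer graph algebra determines its graph \cite{AZ}. We need the following more precise statement.

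\begin{Lemma}\label{iso}
Let $G$ and $G'$ be connected Brauer graphs with at least two edges. Every isomorphism of categories $B(G)\rightarrow B(G')$ has the form $\alpha\beta\sigma_f$, where $\alpha\in H(G')^0$, $\beta\in D(G')$ and $f:G\rightarrow G'$ is an isomorphism of Brauer graphs.
\end{Lemma}
\begin{proof}
The algebra $B(G)$ has a basis consisting of the identities, the elements $u_h=u_{\bar h}$, and the paths $a_{h,s}$ with $0<s<m(v(h))\val v(h)$. Call $h$ {\it essential} if $m(v(h))\val v(h)>1$. Every edge has an essential half, and the arrows $a_h$ with $h$ essential give a basis of $\rad/\rad^2$. We first show that the torus $D(G)^0$ determines the lines $\kk a_h$ spanned by these arrows.

Let $[v]$ be the sum of the half-edges at $v$. The rational character group of $D(G)^0$ is the vector space on the half-edges modulo the elements $m(v)[v]-m(w)[w]$. Two paths at different vertices can therefore have the same weight only if both are powers of full cycles. Two paths at the same vertex have the same weight only if they contain each arrow equally often. Then they are equal, or again both are powers of full cycles.

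So each weight space in $B(G)(e,e')$ is spanned by one basis element, with the following exceptions: the planes spanned by $c_h^i$ and $c_{\bar h}^j$ with $i/m(v(h))=j/m(v(\bar h))<1$.

Suppose that such a plane is not contained in $\rad^2$. Then, up to exchanging $h$ and $\bar h$, we have $c_h^i=a_h$ and $\val v(h)=1$. Since $G$ has at least two edges, $\val v(\bar h)\ge2$. Every morphism from $e(h)$ to another object annihilates $a_h$, whereas $a_{\bar h}$ is such a morphism and $a_{\bar h}c_{\bar h}^j\ne0$. This singles out the line $\kk a_h$ in the plane. The remaining lines $\kk a_h$ are the one-dimensional weight spaces in $\rad$ that are not contained in $\rad^2$.

Now let $\sigma:B(G)\rightarrow B(G')$ be an isomorphism that carries $D(G)^0$ to $D(G')^0$. By the above it induces a bijection $f$ between the essential half-edges. This bijection respects edges. It commutes with $\rho$, since for essential $h,h'$ we have $a_{h'}a_h\ne0$ iff $h'=\rho h$. It preserves multiplicities, since it preserves the lengths of maximal nonzero paths. So $f$ extends to an isomorphism of Brauer graphs, and $\sigma\sigma_f^{-1}\in D(G')$.

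In particular, the centralizer of $D(G)^0$ in $H(G)$ contains $D(G)$ with finite index. Hence $D(G)^0$ is a maximal torus of $H(G)$, and the same holds for $G'$. Maximal tori of $H(G')$ are conjugate under $H(G')^0$, so the general case reduces to the one just treated.
\end{proof}

\section{The derived Picard group}

Since $B$ is basic, the stabilizer of the isomorphism class of $B$ in $\TP(B)$ is $\Pic(B)=\Out(B)$. If $G$ has one edge, then $B$ is local and $\TP(B)=\Pic(B)\times\ZZ$ by \cite{RZ}, \cite{Yek}. In the rest of the paper we assume that $|G|\ge2$.

\begin{Def}{\rm
Let $\Pic_0(B)$ be the image of $H(G)^0D(G)$ in $\Out(B)$. We call $G$ {\it hyperelliptic} if $h\mapsto\bar h$ is an automorphism of the Brauer graph. We then denote this automorphism by $\iota$. We call $G$ {\it exceptional} if it consists of two vertices of equal multiplicity joined by two edges.}
\end{Def}

An isomorphism of Brauer graphs between two spines extends to a unique mapping class of $(\Sigma,V,F)$. In particular, an automorphism $f$ of $G$ gives an element $(f,0)\in\wt\MM(G)$. A nontrivial automorphism of a connected ribbon graph fixes no half-edge. So a nontrivial mapping class that fixes every arc of a spine reverses all these arcs, and there is at most one such class. By Lemma \ref{iso}, if $G$ is not hyperelliptic, then $\Pic_0(B)$ is the group of all outer automorphisms that fix the simple modules.

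\begin{theorem}\label{picard}
$1)$ If $G$ is not exceptional, then there is an exact sequence
$$
1\rightarrow\Pic_0(B)\rightarrow\TP(B)\stackrel{\Theta}\longrightarrow\wt\MM(G)\rightarrow1.
$$
The map $\Theta$ is determined by the condition that $E(T(\Gamma,n))\cong T(\Theta(E)(\Gamma,n))$ for all $E\in\TP(B)$ and all graded arc systems. It sends the shift to a generator of the kernel of $\wt\MM(G)\rightarrow\MM(G)$.\\
$2)$ If $G$ is exceptional, then the same sequence is exact after $\wt\MM(G)$ is replaced by its quotient by the central involution $(\iota,0)$, and $\Pic_0(B)$ is replaced by the group generated by $\Pic_0(B)$ and $\sigma_\iota$.
\end{theorem}

By Theorem \ref{tilting}, both $\TP(B)$ and $\wt\MM(G)$ act on the set of graded arc systems. We show that they induce the same permutations, and we find the kernels of the two actions.

\begin{Lemma}\label{realize}
For every $(f,n)\in\wt\MM(G)$ there is an element $E_{f,n}\in\TP(B)$ that acts on graded arc systems in the same way as $(f,n)$.
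\end{Lemma}
\begin{proof}
The pair $(fG,n)$ is a graded spine. A lift $\wt f$ of $f$ permutes $\wt V$, preserves the cyclic order, normalizes $\Pi$, and identifies $\wt G$ with the preimage of $fG$. Using this identification, Proposition \ref{endo} gives functors $\theta:\wt\Lambda\rightarrow\Kb\wt\Lambda$ and $\bar\theta:B\rightarrow\Kb B$ such that $R\theta$ induces $\bar\theta$. Both are tilting functors by the proof of Theorem \ref{tilting}. Put $E_{f,n}=F_{\bar\theta}$.

For a graded chord $\gamma$, grade $\wt f\gamma$ by $\deg_{\wt fx}\wt f\gamma=\deg_x\gamma+n(\wt fx)$, where $n$ is pulled back to $\wt V$. We claim that $F_\theta X_\gamma\cong X_{\wt f\gamma}$. This is true for the edges of $\wt G$. Up to shift it follows for all chords, by induction on the length of the path in $\wt G$ and part 3) of Theorem \ref{model}. To find the shift, let $x$ be an endpoint of $\gamma$ and take an edge $e<\gamma$ of $\wt G$ at $x$. The space $\Hom^*(P_e,X_\gamma)$ is nonzero and lies in degree $\deg_x\gamma$. The functor $F_\theta$ preserves this degree, and $\theta(e)$ has degree $n(\wt fx)$ at $\wt fx$. The claim follows.

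It remains to show that $F_{\bar\theta}RX_\gamma\cong RF_\theta X_\gamma$. A bounded complex of projectives is a convolution of the complex formed by its terms, and triangle functors preserve convolutions. So both objects are convolutions of the complex obtained by applying $R\theta$ to the terms and differentials of $X_\gamma$. If the terms of a bounded complex in a triangulated category have no morphisms of negative degree between them, then all its convolutions are isomorphic \cite[Section 1]{Or}. This applies here, because the terms lie in $\add T(fG,n)$.
\end{proof}

\begin{Lemma}\label{twist}
Suppose that $G$ is hyperelliptic and not exceptional. Then $\MM(G)$ contains a Dehn twist $t$ such that no nonzero power of $t$ commutes with $\iota$.
\end{Lemma}
\begin{proof}
Join a corner of a face of $G$ to the point of $F$ in this face by a path $\alpha$. Let $c$ be the boundary of a regular neighbourhood of $\alpha$, and let $t$ be the twist along $c$. The twist changes the winding number of a closed curve by a multiple of its algebraic intersection number with $c$. Since $c$ separates, $t\in\MM(G)$.

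One side of $c$ is a twice punctured disc, and the other side has Euler characteristic $1-|G|<0$. The other side is also a twice punctured disc only if $|G|=2$ and $\Sigma$ is a sphere. A hyperelliptic graph with two edges is either exceptional or has one vertex and genus one. So this case does not occur, and $c$ is an essential curve that determines $\alpha$ up to isotopy.

The paths $\alpha$ and $\iota\alpha$ start in different corners. They are not isotopic, because a face of $\wt G$ has only one corner at each of its vertices. Hence $\iota c$ is not isotopic to $c$. Nonzero powers of twists along non-isotopic essential curves are different \cite[Section 3.3]{FM}, and the lemma follows.
\end{proof}

\begin{Lemma}\label{faithful}
The action of $\wt\MM(G)$ on graded arc systems is faithful if $G$ is not exceptional. If $G$ is exceptional, then its kernel is generated by $(\iota,0)$.
\end{Lemma}
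\begin{proof}
A nontrivial element of the kernel fixes each edge of $G$ with the zero grading. So $G$ is hyperelliptic and the element is $(\iota,0)$. It generates a normal subgroup of order two and is therefore central. By Lemma \ref{twist}, $G$ is exceptional.

Now let $G$ be exceptional, so that $\Sigma^\circ$ is a sphere with four punctures. The involution $\iota$ exchanges the two vertices and the two faces. Such an involution fixes the isotopy class of every essential simple closed curve \cite[Section 2.2.5]{FM}. Hence it reverses every simple arc $\gamma$ between the two vertices. Then $d(\gamma)=d(\iota\gamma)=-d(\gamma)$, so $d(\gamma)=0$ and $(\iota,0)$ fixes every grading of $\gamma$.

A graded arc system contains no loop in this case. Indeed, a simple loop cuts off a disc with one corner and one puncture. As in Lemma \ref{count}, the winding number round this puncture would be $-1$. But it is $0$ at a vertex and $-2$ at a point of $F$.
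\end{proof}

\begin{proof}[Proof of Theorem \ref{picard}]
The group $\Pic_0(B)$ acts trivially on graded arc systems, by Lemma \ref{rigid} and because rescalings fix string complexes. For an automorphism $f$ of $G$, the automorphism $\sigma_f$ acts as $(f,0)$. Modulo inner automorphisms, every automorphism of $B$ permutes the objects. So by Lemma \ref{iso} every element of $\Pic(B)$ is the product of an element of $\Pic_0(B)$ and some $\sigma_f$.

Let $E\in\TP(B)$. By Theorem \ref{tilting} we have $E(B)\cong T(\Gamma,n)$ for a graded spine $(\Gamma,n)$. By Proposition \ref{endo}, $B(\Gamma)\cong B(G)$. Lemma \ref{iso} then gives an isomorphism of Brauer graphs $G\rightarrow\Gamma$, which extends to a mapping class $f$ preserving $m$. The pair $(f,n)$ satisfies \eqref{cocycle} on the edges of $G$, so it lies in $\wt\MM(G)$. Now $E_{f,n}^{-1}E$ fixes $B$ and so lies in $\Pic(B)$. Hence $E$ acts as an element of $\wt\MM(G)$. Together with Lemma \ref{realize}, this shows that the two groups induce the same permutations.

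Lemma \ref{faithful} identifies this permutation group with $\wt\MM(G)$, or with its quotient by $(\iota,0)$ in the exceptional case. This defines the surjection $\Theta$. An element of its kernel fixes $B$. It is therefore the product of an element of $\Pic_0(B)$ and some $\sigma_f$ for which $(f,0)$ acts trivially. Lemma \ref{faithful} now gives the stated kernels. Finally, the shift acts as $({\rm id},-1)$.
\end{proof}

\section{Applications: planar graphs and tilting mutation}

For planar graphs the line field can be removed from the answer.

\begin{coro}\label{planar}
Suppose that $\Sigma$ is a sphere and $G$ is not exceptional. Then the quotient of $\TP(B)$ by $\Pic_0(B)$ and the shift is the group of all mapping classes of $(\Sigma,V,F)$ that preserve the multiplicities of the vertices and the perimeters of the faces. If $G$ is a tree, this is the group of braids on $|G|+1$ strands whose permutation preserves $m$, modulo the full twist.
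\end{coro}
\begin{proof}
The group $H_1(\Sigma^\circ;\ZZ)$ is generated by the loops round the punctures. So the homotopy class of a line field is determined by their winding numbers. For $\eta$ these are $0$ at the vertices and minus the perimeters at the points of $F$. Now apply Theorem \ref{picard}. A tree has one face, which gives the last statement.
\end{proof}

For the multiplicity free tree with two edges the quotient is ${\rm PSL}_2(\ZZ)$, in agreement with \cite{RZ}. The group algebra $\kk A_4$ in characteristic $2$ is the algebra of a triangle with all multiplicities equal to $1$. For it the quotient is the preimage of $S_3\times S_2$ in the mapping class group of a sphere with five punctures.

The next statement was proved in \cite{Ei} under additional hypotheses, for example for bipartite graphs. Recall that $T\ge T'$ means $\Hom^i(T,T')=0$ for all $i>0$.

\begin{coro}
For every Brauer graph, the poset of basic tilting complexes over $B$ does not depend on the multiplicities.
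\end{coro}
\begin{proof}
The set of graded spines does not depend on $m$. By Lemma \ref{reduce}, we have $\Hom^i(RX_\gamma,RX_\delta)=0$ for all $i>0$ iff $\Hom^i(P_\bullet X_\gamma,P_\bullet X_\delta)=0$ for all $i>0$. The second condition does not involve $m$.
\end{proof}

Finally, Theorem \ref{tilting} cannot be obtained by mutating over $B$ itself. An automorphism that fixes all projective modules is a known obstruction to connectedness under mutation, see \cite{Du}. Theorem \ref{picard} shows that it yields infinitely many classes here.

\begin{coro}
If $G$ is hyperelliptic and not exceptional, then the basic tilting complexes with endomorphism algebra $B$ lie in infinitely many mutation classes.
\end{coro}
\begin{proof}
Let $t$ be the twist from Lemma \ref{twist}. Choose $E\in\TP(B)$ that maps to $t$, and put $T_j=E^j(B)$. The autoequivalence $E^j\sigma_\iota E^{-j}$ fixes each indecomposable summand of $T_j$. Hence it fixes each summand of every iterated mutation of $T_j$.

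Suppose that $T_i$ and $T_j$ lie in one mutation class. Then the nontrivial mapping classes $t^i\iota t^{-i}$ and $t^j\iota t^{-j}$ both fix every arc of the spine $t^iG$, so they are equal. Thus $t^{i-j}$ commutes with $\iota$, and $i=j$.
\end{proof}

\end{document}
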